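\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathsf P}
\newcommand{\GG}{\mathsf G}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\xx}{\boldsymbol x}

\title{Second Order Statistics of\\ Long-Range Gibbs Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
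We consider stationary Gibbs point processes whose pair potential need not be
integrable, or even bounded, at infinity. This class includes the Gibbs
processes with short-range superstable interactions, and also Coulomb and Riesz
gases in every dimension and at every temperature. We prove that the variance of
a second order statistic in a ball grows at least like the volume of the ball,
unless the test function is a polynomial of low degree. Neither decay of
correlations nor decay of the test function is assumed, and there is a similar
result for every higher order.

For periodic Coulomb gases, and for periodic Riesz gases with exponent
$\max\{0,d-2\}<s<d$, we also prove a lower bound which is uniform in the range
of the test function. It gives the frequency $\xi$ the weight
$\min\{1,|\xi|^{d-s}\}^2$, which is the order predicted by screening.
\end{abstract}

\noindent\textbf{AMS subject classifications.} 82B21, 60G55

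\section{Introduction}
A stationary point process is \emph{hyperuniform} \cite{TS} if the variance of
the number of its points in a large ball $\Lambda$ is negligible compared with
the volume $|\Lambda|$. Short-range interactions do not produce this effect, see
Ginibre~\cite{Gi}, Ruelle~\cite{Ru}, and Dereudre and Flimmel~\cite{DF}.
Long-range interactions can, the two-dimensional one-component plasma being a
prominent example \cite{Le1}. We refer to Lewin~\cite{Lew} for a survey of
Coulomb and Riesz gases.

Frommer and Hanke~\cite{FH} have asked whether the fluctuations of the
\emph{second order statistics}
\begin{equation}\label{V}
  V_\Lambda(\gamma)=\sum_{x\ne y\in\gamma\cap\Lambda}v(x-y)
\end{equation}
of a configuration $\gamma$ can be suppressed as well. For even
$v\in L^1\cap L^2$, $v\neq0$, they proved that $\Var[V_\Lambda]/|\Lambda|$ has a
positive limit for determinantal processes with real translation invariant
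projection kernels. For Gibbs processes with superstable, integrably decaying
pair potentials and pair correlation function $\rho_2$ they obtained
\begin{equation}\label{FH}
  \liminf_{|\Lambda|\to\infty}\frac{\Var[V_\Lambda]}{|\Lambda|}
  \ge\frac{c}{\|v\|_{L^2}^2}\Bigl(\int v^2\rho_2\rd x\Bigr)^2 .
\end{equation}
Bj\"orklund~\cite{Bj} has since developed a theory of higher order
hyperuniformity, with examples among determinantal processes, perturbed lattices
and quasicrystals. These papers do not treat long-range Gibbs processes at
general temperatures. For the circular $\beta$-ensembles, Aguirre, Soshnikov,
and Sumpter~\cite{AS,ASS} have studied pair statistics on mesoscopic scales, and
on the microscopic scale when $\beta=2$. Lower bounds for the variance also
occur as a hypothesis in the limit theory of B{\l}aszczyszyn, Yogeshwaran, and
Yukich~\cite{BYY}.

Here we deal with two classes of systems, both at arbitrary inverse temperature
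$\beta>0$:
\begin{itemize}
\item[(i)] Stationary Gibbs processes whose pair potential $u$ has, up to a
short-range part, integrable derivatives of some order $m$. We show in
Theorem~\ref{Thm:A} that for every $R$ and all large $\Lambda$
\[
  \Var[V_\Lambda]\ge c_R\,|\Lambda|\,\inf_{\deg p<2m}\int_{|x|<R}|v-p|^2e^{-\beta u}\rd x .
\]
This covers the Gibbs processes of \cite{FH}, the $\mathrm{Sine}_\beta$
processes, and all limits of periodic Riesz gases with $-2<s<d$.
\item[(ii)] Periodic Coulomb gases, and periodic Riesz gases with
$\max\{0,d-2\}<s<d$. The constant in (i) necessarily degenerates as
$R\to\infty$ for some processes. For these gases Theorem~\ref{Thm:B} gives a
bound in Fourier space with one constant for all ranges.
\end{itemize}

The proof of \eqref{FH} inserts points by means of the GNZ equation. This is
not possible for processes like $\mathrm{Sine}_\beta$, where the number of
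points in a ball is determined by the points outside \cite{DHLM}. We move points
instead. For (i) we use moves which conserve all moments of order less than $m$,
so that distant moves interact only weakly. For (ii) every particle is offered
one random jump, and a Gaussian transformation makes these jumps conditionally
independent.

Section~\ref{Sec:proc} introduces the two classes. The variance bounds are
derived in Section~\ref{Sec:2nd}, and the more technical lemmas are proved in
Section~\ref{Sec:aux}.

\section{The point processes to be studied}\label{Sec:proc}
We write $B_R$ for the open ball of radius $R$ around the origin,
$\Lambda=B_\ell$, and $N_A$ for the number of points in $A$. A tuple
$\xx=(x_1,\dots,x_n)$ of distinct points is identified with a configuration, and
$\delta_{\xx}=\sum_i\delta_{x_i}$. Further, $\Delta_hf=f(\cdot+h)-f$. The
variance of a random variable which is not square integrable is $+\infty$. The
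letters $c$ and $C$ denote positive constants which may change from line to
line.

\subsection{Gibbs point processes with long-range pair interactions}
Let $u:\R^d\to\R\cup\{+\infty\}$ be even, measurable, and bounded from below on
bounded sets, and put $H(\xx)=\sum_{i<j}u(x_i-x_j)$. We assume that there are
$m\ge1$, $r_0>0$, a function $u_*\in C^m(\R^d)$, and a decreasing function
$\psi:[0,\infty)\to(0,\infty)$ with $\int_0^\infty r^{d-1}\psi(r)\rd r<\infty$,
such that
\begin{equation}\label{pot}
  |u(x)-u_*(x)|\le\psi(|x|)\quad\text{for }|x|\ge r_0,\qquad
  |\partial^\alpha u_*(x)|\le\psi(|x|)\quad\text{for }|\alpha|=m,\ x\in\R^d .
\end{equation}
The potentials of \cite{FH}, hard cores included, correspond to $u_*=0$ and
$m=1$. The \emph{Riesz potential} with exponent $s\in(-2,d)$ is $|x|^{-s}$ for
$s>0$, $-\log|x|$ for $s=0$, and $-|x|^{-s}$ for $s<0$. It satisfies
\eqref{pot} for every integer $m>d-s$. The \emph{Coulomb} case is $s=d-2$.

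By Taylor's theorem the reduced interaction
\[
  \tilde u(x,y)=u(x-y)-\sum_{|\alpha|<m}\frac{x^\alpha}{\alpha!}\,\partial^\alpha u_*(-y)
\]
satisfies
\begin{equation}\label{tail}
  |\tilde u(x,y)|\le C_R\,\psi(|y|-R)\qquad\text{for }|x|\le R,\ |y|\ge R+r_0 .
\end{equation}
We call a configuration $\eta$ \emph{tempered} if
$t_R(\eta)=\sum_{y\in\eta}\psi((|y|-R)_+)$ is finite for every $R$. A stationary
process of finite density is almost surely tempered. For tempered $\eta$ the
field $\phi_\eta(x)=\sum_{y\in\eta}\tilde u(x,y)$ is well defined.

Given $n\ge0$, a polynomial $p$ of degree less than $m$, and a tempered
$\eta\subset\R^d\setminus B_R$, let $\GG^R_{n,p,\eta}$ be the law of
$\xx\cup\eta$, where $\xx\in B_R^n$ has the density
\begin{equation}\label{kernel}
  \frac1Z\exp\Bigl(-\beta H(\xx)-\beta\sum_{i=1}^n(p+\phi_\eta)(x_i)\Bigr).
\end{equation}
Only triples $(n,p,\eta)$ with a positive normalizing constant $Z$ are admitted.

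\begin{definition}\label{Def}
A stationary point process $\PP$ of finite density is a
\emph{$(\beta,u)$-Gibbs process} if
\begin{itemize}
\item[(G1)] for every $R>0$ there is a probability measure $\pi_R$ with
$\PP=\int\GG^R_{n,p,\eta}\rd\pi_R(n,p,\eta)$;
\item[(G2)] for every $n\ge1$ there are arbitrarily large $R$ with
$\PP(N_{B_R}=n)>0$.
\end{itemize}
\end{definition}

Condition (G1) is a weak form of the canonical DLR equations, which have been
established for several long-range gases in \cite{DHLM,DV,Le2}. The polynomial
$p$ stands for the part of the exterior field which does not converge
absolutely, and nothing is assumed about its size.

Condition (G2) rules out jamming. It follows from (G1) if $u$ is finite almost
everywhere and $\PP(\gamma\ne\emptyset)>0$. In that case a sufficiently large
ball contains at least $n$ points with positive probability, and the density
\eqref{kernel} for this ball is positive almost everywhere. The grand canonical
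Gibbs processes of \cite{FH} satisfy (G1) with $p=0$. They also satisfy (G2),
because their DLR equations give positive probability to having exactly $n$
points in $B_R$, all in $B_{R-r_0}$ and more than $r_0$ apart.

\subsection{Periodic Coulomb and Riesz gases}
Let $-2<s<d$, $\lambda=d-s$, $L=N^{1/d}$, and $\T=\R^d/L\Z^d$. We write
$\hat f(\xi)=\int_\T e^{-2\pi i\xi\cdot x}f(x)\rd x$ for $\xi\in L^{-1}\Z^d$, and
denote by $g_t$ the heat kernel of $\T$, with
$\hat g_t(\xi)=e^{-4\pi^2t|\xi|^2}$. The periodic Riesz potential is
\begin{equation}\label{U}
  U=\int_0^\infty\Bigl(g_t-\frac1N\Bigr)t^{\lambda/2-1}\rd t
   =U_1+U_2-\frac{2}{\lambda N},
\end{equation}
where $U_1=\int_0^1g_t\,t^{\lambda/2-1}\rd t\ge0$, and $U_2$ is the part of the
integral over $t>1$. Both $U$ and $U_2$ have mean zero, and $\hat U(\xi)$ is a
multiple of $|\xi|^{-\lambda}$ for $\xi\neq0$. It is classical, cf.~\cite{Lew},
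that
\begin{equation}\label{scal}
  U(x)=u(x)+L^{-s}r(x/L)+c_L,\qquad x\in(-L,L)^d .
\end{equation}
Here $u$ is a positive multiple of the Riesz potential, $c_L$ is a constant, and
$r$ is even, smooth on $(-1,1)^d$, and independent of $L$.

The \emph{periodic Riesz gas} consists of $N$ points in $\T$ with a joint density
$P_N$ proportional to $e^{-\beta H_N}$, where $H_N=\sum_{i<j}U(x_i-x_j)$. We may
regard it as a point process in the cube $[-L/2,L/2)^d$. Since its density is
one, these processes form a tight sequence.

\begin{proposition}\label{Prop:limit}
For all $d\ge1$, $-2<s<d$, and $\beta>0$, every weak limit point of the periodic
Riesz gas is a $(\beta,u)$-Gibbs process.
\end{proposition}

The proof is given in Section~\ref{Sub:auxper}. For $d=1$ and $s=0$ the limits
are the $\mathrm{Sine}_\beta$ processes, up to the normalization of $\beta$.

\section{Second order statistics}\label{Sec:2nd}

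\subsection{Gibbs point processes with long-range pair interactions}
Let $\PP$ be a $(\beta,u)$-Gibbs process. Our first main result reads as follows.

\begin{theorem}\label{Thm:A}
For every $R>0$ there are $c_R>0$ and $\ell_R>0$ with the following property. If
$v:\R^d\to\R$ is even, measurable, and locally square integrable away from the
origin, then $V_\Lambda$ of \eqref{V} satisfies
\begin{equation}\label{A}
  \Var[V_\Lambda]\ge c_R\,|\Lambda|\,
  \inf_{\deg p<2m}\int_{B_R}|v-p|^2e^{-\beta u}\rd x
  \qquad\text{for all }\ell\ge\ell_R .
\end{equation}
\end{theorem}

The proof needs some preparation. Let
$M(x)=(x^\alpha)_{0<|\alpha|<m}\in\R^{n_0}$ and $M(\xx)=\sum_iM(x_i)$. An
\emph{exchange of type $(n,J,R)$} consists of an open set
$\Theta\subset(\R^d)^n$, signs $\eps_1,\dots,\eps_J$ with sum zero, and
injective $C^1$ maps $X^1,\dots,X^J:\Theta\to B_R^n$, such that
$|\det DX^j|\ge1/J$ and $M(X^j(\theta))$ does not depend on $j$.

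\begin{lemma}\label{Lem:exch}
For every type $(n,J,R)$ there are $c>0$ and $R'>R$ such that the following
holds for all exchanges of this type and all $\ell\ge2R'$. Let $V$ be a random
variable and $F:\Theta\to\R$ a function such that, for almost every $\theta$,
\[
  \sum_{j=1}^J\eps_j\,V\bigl(z+(X^j(\theta)\cup\eta)\bigr)=F(\theta)
  \qquad\text{for all }z\in B_{\ell-R'},\ \eta\subset\R^d\setminus B_{R'} .
\]
Then
\[
  \Var[V]\ge c\,|\Lambda|\int_\Theta F(\theta)^2\min_je^{-\beta H(X^j(\theta))}\rd\theta .
\]
\end{lemma}

To construct exchanges we restore the moments by displacing $n_0$ distant
points. For $m=1$ we have $n_0=0$, and no such points are needed.

\begin{lemma}\label{Lem:comp}
Given $K,r>0$, there are balls $C_1,\dots,C_{n_0}$ at distance at least $r$ from
each other and from the origin, a nonempty bounded open set
$O\subset(\R^d)^{n_0}$, and a smooth map
$S:O\times\{w\in\R^{n_0}:|w|<K\}\to C_1\times\dots\times C_{n_0}$ with
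\[
  S(\omega,0)=\omega,\qquad M(S(\omega,w))=M(\omega)+w,
\]
such that every $S(\cdot,w)$ is injective with Jacobian determinant at least
$1/2$.
\end{lemma}

Both lemmas are proved in Section~\ref{Sub:auxGibbs}. We apply them to
statistics of any order $k\ge2$,
\begin{equation}\label{Vk}
  V_\Lambda(\gamma)=\sum_{\substack{x_1,\dots,x_k\in\gamma\cap\Lambda\\ \text{distinct}}}v(x_1,\dots,x_k),
\end{equation}
where $v:(\R^d)^k\to\R$ is measurable, symmetric, and translation invariant.

\begin{proposition}\label{Prop:diff}
For all $k$ and $R$ there are $c,\ell_0>0$ such that, for all $v$, all
$h_1,\dots,h_k\in B_R$, and all $\ell\ge\ell_0$,
\[
  \Var[V_\Lambda]\ge c\,|\Lambda|\int_{B_R^k}
  \bigl|(\Delta_{h_1}^m\otimes\dots\otimes\Delta_{h_k}^m)v(\xx)\bigr|^2\,\chi(\xx)\rd\xx ,
\]
where
$\chi(\xx)=\min_{j\in\{0,\dots,m\}^k}e^{-\beta H(x_1+j_1h_1,\dots,x_k+j_kh_k)}$.
\end{proposition}

\begin{proof}
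We split each difference into moves which involve only one of its nodes. Write
\[
  \Delta_{h_l}^mf(x_l)=\sum_{i=1}^{2^m}\epsilon_if(y_{l,i}),\qquad
  \epsilon_i=\pm1,\quad y_{l,i}-x_l\in\{0,h_l,\dots,mh_l\}.
\]
For $x_l\in B_R$ the nodes $y_{l,i}$ lie in $B_{R_1}$, where $R_1=(m+1)R$. Fix a
unit vector $\mathbf e$, and put $o_l=x_l+l(2R_1+r_0)\mathbf e$ and
\[
  w_{l,i}=\sum_{j\le i}\epsilon_j\bigl(M(y_{l,j})-M(o_l)\bigr).
\]
As $\Delta_{h_l}^m$ annihilates polynomials of degree less than $m$, we have
$w_{l,0}=w_{l,2^m}=0$. Moreover, $|w_{l,i}|<K$ for some $K$ which is independent
of the $x_l$ and $h_l$.

Apply Lemma~\ref{Lem:comp} $k$ times, with this $K$ and increasing $r$. This
gives maps $S_l$ on sets $O_l$, whose balls have distance at least $r_0$ from
each other, from $B_{R_1}$, and from all possible positions of
$o_1,\dots,o_k$. For $\omega_l\in O_l$ define
\[
  \mu_{l,i}=\epsilon_i(\delta_{y_{l,i}}-\delta_{o_l})
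  +\delta_{S_l(\omega_l,w_{l,i-1})}-\delta_{S_l(\omega_l,w_{l,i})} .
\]
The sum over $i$ telescopes to $\sum_i\epsilon_i\delta_{y_{l,i}}$, and hence
\begin{equation}\label{tele}
  (\Delta_{h_1}^m\otimes\dots\otimes\Delta_{h_k}^m)v(\xx)=\sum_{\mathbf i}F_{\mathbf i},
  \qquad F_{\mathbf i}=\int v\rd(\mu_{1,i_1}\otimes\dots\otimes\mu_{k,i_k}).
\end{equation}

Fix $\mathbf i=(i_1,\dots,i_k)$. Then $\mu_{l,i_l}=\delta_{Y_l^0}-\delta_{Y_l^1}$
for two $(1+n_0)$-tuples with $M(Y_l^0)=M(Y_l^1)$. Each tuple has the form
$(x_l+\mathrm{const},S_l(\omega_l,w(x_l)))$, so it is an injective function of
$(x_l,\omega_l)$ with Jacobian determinant at least $1/2$. Therefore the maps
$X^\sigma=(Y_1^{\sigma_1},\dots,Y_k^{\sigma_k})$, $\sigma\in\{0,1\}^k$, with the
signs $(-1)^{|\sigma|}$, form an exchange on $\Theta=\prod_l(B_R\times O_l)$. Its
type does not depend on $h_1,\dots,h_k$.

For almost every $\theta$ the points of each $X^\sigma$ are distinct. Consider
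the alternating sum of Lemma~\ref{Lem:exch} for $V_\Lambda$. A term of
\eqref{Vk} without a point of the $l$th tuple does not depend on $\sigma_l$, and
cancels. The remaining terms contain exactly one point of each tuple, and these
points lie in $\Lambda$. So the alternating sum equals $k!\,F_{\mathbf i}$.

The only pairs in $X^\sigma$ which may be closer than $r_0$ are pairs of nodes
$y_{l,i_l}$. On bounded sets $u$ is bounded from below, and it is bounded there
outside $B_{r_0}$. Thus $H(X^\sigma)\le H(y_{1,i_1},\dots,y_{k,i_k})+C$, and
Lemma~\ref{Lem:exch} yields
$\Var[V_\Lambda]\ge c|\Lambda|\int_\Theta F_{\mathbf i}^2\chi\rd\theta$. Summing
over the $2^{mk}$ values of $\mathbf i$ and using \eqref{tele} we obtain the
assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
Let $T=(2m+1)(R+r_0)$ and $E=(r_0,T)\times(-T,T)^{d-1}$, and abbreviate
$\Sigma=\Var[V_\Lambda]/|\Lambda|$. We use Proposition~\ref{Prop:diff} with
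$k=2$, $h_1=h$, $h_2=-h$, and the radius $2dT+1$. For large $\ell$ this gives
\begin{equation}\label{diff2}
  \int_{B_{2dT}}|\Delta_h^{2m}v(x)|^2\min_{0\le j\le2m}e^{-\beta u(x+jh)}\rd x\le C\Sigma,
  \qquad|h|\le2dT .
\end{equation}
Since $E$ is a bounded convex domain and $v\in L^2(E)$, Brudnyi's version of
Whitney's inequality \cite{Br} states that
\[
  \min_{\deg p<2m}\|v-p\|_{L^2(E)}\le C\sup_h\|\Delta_h^{2m}v\|_{L^2(E\cap(E-2mh))},
\]
with $C$ depending only on $E$ and $m$. As $u$ is bounded on $E$, it follows from
\eqref{diff2} that $\|v-p\|^2_{L^2(E)}\le C\Sigma$ for some such $p$.

Now take $h=(R+r_0,0,\dots,0)$. For $x\in B_R$ the points $x+jh$ with
$1\le j\le2m$ belong to $E$, and
\[
  (v-p)(x)=\Delta_h^{2m}v(x)-\sum_{j=1}^{2m}(-1)^j\binom{2m}{j}(v-p)(x+jh).
\]
On $B_R$ the function $e^{-\beta u}$ is bounded, and so it is at most a constant
multiple of the weight in \eqref{diff2}. We conclude that
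$\int_{B_R}|v-p|^2e^{-\beta u}\rd x\le C\Sigma$.
\end{proof}

\begin{corollary}\label{Cor}
Let $v$ be as in Theorem~\ref{Thm:A}.
\begin{itemize}
\item[(i)] Either $v$ agrees almost everywhere on $\{u<\infty\}$ with a
polynomial of degree less than $2m$, or
$\liminf_{\ell\to\infty}\Var[V_\Lambda]/|\Lambda|>0$.
\item[(ii)] If $v$ vanishes outside $B_R$, then
$\Var[V_\Lambda]\ge c_R'|\Lambda|\int v^2e^{-\beta u}\rd x$ for $\ell\ge\ell_R'$,
where $c_R',\ell_R'>0$ do not depend on $v$.
\end{itemize}
\end{corollary}

\begin{proof}
If the infimum in \eqref{A} vanishes for all $R>r_0$, then $v$ is a polynomial
on each set $B_R\cap\{u<\infty\}$. These polynomials agree on an annulus, which
proves (i). For (ii) use \eqref{A} with the radius $2(R+r_0)$. On the annulus
$R+r_0<|x|<2(R+r_0)$ we have $v=0$ and $e^{-\beta u}\ge c$. By the equivalence
of norms on polynomials, the integral in \eqref{A} therefore dominates a multiple
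of $\sup_{B_R}p^2$. The triangle inequality gives the claim.
\end{proof}

In particular, the variance is at least of volume order for every even
$v\in L^2(\R^d)$ which does not vanish almost everywhere on $\{u<\infty\}$. The
same is true for higher orders.

\begin{theorem}\label{Thm:k}
Let $k\ge2$, and assume that the function $v(0,\cdot)$ in \eqref{Vk} tends to
zero at infinity, or belongs to $L^q((\R^d)^{k-1})$ for some $0<q<\infty$. Then
$\liminf_{\ell\to\infty}\Var[V_\Lambda]/|\Lambda|>0$, unless $v=0$ almost
everywhere on $\{H<\infty\}$, in which case $V_\Lambda=0$ almost surely.
\end{theorem}

\begin{proof}
The last statement follows from (G1). Otherwise there is a bounded set $A$ of
positive measure on which $H<\infty$ and $|v|\ge\delta>0$. Let
$h_l=t(m+1)^l\mathbf e$. For $0\ne j\in\{0,\dots,m\}^k$, each nonzero vector
$j_lh_l$ has distance at least $t$ from all $j_{l'}h_{l'}$ with $l'\ne l$. Hence
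$\chi>0$ on $A$ for large $t$. Moreover, all terms of
$(\Delta_{h_1}^m\otimes\dots\otimes\Delta_{h_k}^m)v$ except $\pm v$ tend to zero
in measure on $A$ as $t\to\infty$. Fix a large $t$, and apply
Proposition~\ref{Prop:diff} with a sufficiently large $R$.
\end{proof}

\begin{remark}\label{Rem:sine}
The sine process is a Gibbs process by Proposition~\ref{Prop:limit}. For this
process the formula and the Cauchy--Schwarz estimate in
\cite[Section~4.1]{FH} give
$\lim\Var[V_\Lambda]/|\Lambda|\le4\int_\R|\hat v(\xi)|^2\min\{1,|\xi|\}^2\rd\xi$.
If $v=f(\cdot/R)$ with an even $f\in C_c^\infty(-1,1)$ and $f(0)=1$, then this is
$O(1/R)$. Consequently the infimum in \eqref{A} cannot be replaced by the value
at $p=0$, and $c_R'$ cannot be independent of $R$. The bound \eqref{FH}, whose
constant is independent of the range, is false for this process.
\end{remark}

\subsection{Periodic Coulomb and Riesz gases}
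We turn to the dependence on the range of $v$. For an even measurable
$v:\T\to\R$ let $V=\sum_{i\ne j}v(x_i-x_j)$. If the Fourier modes of the
configuration were independent Gaussians with structure factor $S$, then
$\Var[V]$ would be $2\sum_{\xi\neq0}|\hat v(\xi)|^2S(\xi)^2$. Screening suggests
that $S(\xi)$ is of the order $\min\{1,|\xi|^{d-s}\}$ in a fluid. The next theorem
shows that this order is a lower bound at every temperature. Values of $v$ close
to the origin are discounted, because very close pairs may be rare.

\begin{theorem}\label{Thm:B}
Let $d\ge1$ and $\beta>0$, and let $s=d-2$ or $\max\{0,d-2\}<s<d$. For every
sufficiently small $\eps>0$ there are $c>0$ and $N_0$ such that, for $N\ge N_0$
and every even $v$ which is square integrable on $\T\setminus B_\eps$,
\begin{equation}\label{B}
  \Var[V]\ge c\,\inf_w\sum_{\xi\in L^{-1}\Z^d}|\hat w(\xi)|^2\min\{1,|\xi|^{d-s}\}^2 .
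\end{equation}
The infimum is taken over all $w\in L^2(\T)$ with $w=v$ outside $B_\eps$. If
$\hat v(\xi)=0$ for $|\xi|>1$, then the bound holds with $w=v$.
\end{theorem}

Note that the sum in \eqref{B} is $N$ times a Riemann sum. The proof starts with
a lemma on spin systems. It uses the Hubbard--Stratonovich transformation to
write their law as a mixture of product measures, as Bauerschmidt and
Bodineau~\cite{BB} did in their proof of a logarithmic Sobolev inequality.

\begin{lemma}\label{Lem:HS}
Let $K$ be a symmetric matrix with zero diagonal such that
$\operatorname{diag}(D_1,\dots,D_N)-K$ is positive semidefinite. Let
$\sigma\in\{0,1\}^N$ have a law proportional to
$\exp(-b\cdot\sigma-\frac12\sigma\cdot K\sigma)$, and put $f=b+K\sigma$. If $V$
is the sum of $\sum_{i<j}V_{ij}\sigma_i\sigma_j$ and an affine function, then
\[
  \Var[V]\ge\frac1{16e}\sum_{i<j}V_{ij}^2\;\E\bigl[e^{-|f_i|-|f_j|-D_i-D_j}\bigr].
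\]
\end{lemma}

\begin{proof}
Write $\operatorname{diag}(D)-K=A^2$ with a symmetric $A$, and let $y=A\sigma+g$
with an independent standard Gaussian vector $g$. Since $\sigma_i^2=\sigma_i$,
the joint density of $(\sigma,y)$ is proportional to
$\exp(\theta\cdot\sigma-|y|^2/2)$, where
\[
  \theta_i=(Ay)_i-b_i-D_i/2=-f_i+D_i(\sigma_i-1/2)+(Ag)_i .
\]
Given $y$, the spins are thus independent, with variances
$(2+2\cosh\theta_i)^{-1}\ge e^{-|\theta_i|}/4$. Expanding $V$ in the centered
spins gives $\Var[V\,|\,y]\ge\frac1{16}\sum_{i<j}V_{ij}^2e^{-|\theta_i|-|\theta_j|}$.
Now take expectations, and apply Jensen's inequality with respect to $g$, using
$\E|(Ag)_i|\le\sqrt{D_i}\le(1+D_i)/2$.
\end{proof}

The spins will decide whether the particles jump. In the Coulomb case
$\lambda=2$ let $\nu$ be the uniform distribution on $B_1$, and let $q\equiv1$.
For $\lambda<2$ let $\nu$ be the probability measure on $\R^d$ with density
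proportional to $(1+|h|)^{-d-\lambda}$, and let $q(h)=(1+|h|)^{\lambda/2}$. For a
jump $e=(x,h)\in\T\times\R^d$ put $\mu_e=\delta_{x+h}-\delta_x$. With the notation
$U(\mu,\mu')=\iint U(x-y)\rd\mu(x)\rd\mu'(y)$ we define
\[
  \kappa(e,e')=\begin{cases}
  |U(\mu_e,\mu_{e'})|,&\lambda<2,\\[1ex]
  U_1(|\mu_e|,|\mu_{e'}|)+\displaystyle\int_0^1\!\!\int_0^1g_1(x+th-x'-t'h')\rd t\rd t',&\lambda=2 .
  \end{cases}
\]
Given $N$ jumps $e_i=(x_i,h_i)$, let $\partial_iH$ be the change of $H_N$ when
$x_i$ alone is replaced by $x_i+h_i$, and set
\begin{align*}
  D_i&=\beta g_1(0)+\beta\sum_{j\ne i}\kappa(e_i,e_j)\,\frac{q(h_j)}{q(h_i)},\\
  W(e_1,e_2)&=N(N-1)\int P_N(x_1,\dots,x_N)\,
  e^{-\beta|\partial_1H|-\beta|\partial_2H|-D_1-D_2}\prod_{j\ge3}\rd x_j\,\nu(\mathrm dh_j).
\end{align*}

\begin{lemma}\label{Lem:jump}
Under the assumptions of Theorem~\ref{Thm:B} the following hold.
\begin{itemize}
\item[(i)] For almost all $e_1,\dots,e_N$ the matrix with the off-diagonal
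entries $K_{ij}=\beta U(\mu_{e_i},\mu_{e_j})$ and the numbers $D_i$ satisfy the
hypothesis of Lemma~\ref{Lem:HS}.
\item[(ii)] For every $\eps>0$ there are $c>0$ and $N_0$ such that
$W(e,e')\ge c$ whenever $N\ge N_0$, $\frac12\le\frac{1+|h|}{1+|h'|}\le2$, and the
sets $\{x,x+h\}$ and $\{x',x'+h'\}$ have distance at least $\eps$ in $\T$.
\end{itemize}
\end{lemma}

We defer the proof to Section~\ref{Sub:auxper}.

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
Let $(x_i)$ have the density $P_N$. Independently, choose $h_i$ with law $\nu$ and
fair coins $\sigma_i\in\{0,1\}$, and put $a_i=x_i-\sigma_ih_i$. Given all $a_i$
and $h_i$, the law of $\sigma$ is proportional to
$\exp(-\beta H_N((a_i+\sigma_ih_i)_i))$. This is a spin system as in
Lemma~\ref{Lem:HS}, with the matrix of Lemma~\ref{Lem:jump}(i) for the jumps
$(a_i,h_i)$, and $V_{ij}=2\Delta_{h_i}\Delta_{-h_j}v(a_i-a_j)$.

We bound $\Var[V]$ from below by the expected conditional variance. If
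$\sigma_i=1$, then $(a_i,h_i)$ is the jump $(x_i,-h_i)$ with its orientation
reversed. The quantities $V_{ij}^2$, $|f_i|$, and $D_i$ do not depend on the
orientations, and $\nu$ is symmetric. So they may be computed with the jumps
$(x_i,h_i)$, and we get
\[
  \Var[V]\ge c\int|\Delta_h\Delta_{-h'}v(x-x')|^2\,W(e,e')\rd x\rd x'\,\nu(\mathrm dh)\nu(\mathrm dh').
\]
Let $\nu_2$ be the restriction of $\nu\otimes\nu$ to
$\frac12\le\frac{1+|h|}{1+|h'|}\le2$, and let $E_{h,h'}$ be the set of $x\in\T$
for which one of $x$, $x+h$, $x+h'$, $x+h+h'$ lies in $B_\eps$. By
Lemma~\ref{Lem:jump}(ii),
\begin{equation}\label{B1}
  \Var[V]\ge cN\int\!\int_{\T\setminus E_{h,h'}}|\Delta_h\Delta_{h'}w|^2\rd x\rd\nu_2
\end{equation}
for every $w$ which equals $v$ outside $B_\eps$.

If $E_{h,h'}$ is not removed, then the double integral becomes
\[
  Q(w)=\frac{16}N\sum_\xi|\hat w(\xi)|^2\int\sin^2(\pi\xi\cdot h)\sin^2(\pi\xi\cdot h')\rd\nu_2 .
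\]
The region $h,h'\in B_1$ contributes at least $c\min\{1,|\xi|^4\}$ to the last
integral. If $\lambda<2$ and $0<|\xi|\le1$, then the region
$|\xi|^{-1}\le|h|,|h'|\le2|\xi|^{-1}$ contributes at least $c|\xi|^{2\lambda}$.
Hence
\begin{equation}\label{B2}
  NQ(w)\ge c\sum_\xi|\hat w(\xi)|^2\min\{1,|\xi|^\lambda\}^2 .
\end{equation}

It remains to choose $w$ such that $E_{h,h'}$ contributes at most $Q(w)/2$. The
constants in this step depend only on $d$ and $s$. Let $P$ be the orthogonal
projection onto the frequencies $|\xi|\le1$. Then
$\|Pf\|_{L^\infty}\le C\|Pf\|_{L^2}$, so $1_{B_\eps}P$ is a strict contraction of
$L^2(\T)$ for small $\eps$. Let $w$ be the unique solution of
\[
  w=1_{\T\setminus B_\eps}v+1_{B_\eps}Pw .
\]
If $Pv=v$, then $w=v$. In any case $w_1=w-Pw$ vanishes on $B_\eps$.

Since $|E_{h,h'}|\le C\eps^d$, the bound for the supremum norm gives
\[
  \int\!\int_{E_{h,h'}}|\Delta_h\Delta_{h'}Pw|^2\rd x\rd\nu_2\le C\eps^dQ(w).
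\]
If one of the four points, say $y$, lies in $B_\eps$, then
$\Delta_h\Delta_{h'}w_1(x)$ is a sum of three terms $\pm w_1(y+a)$, where $a$ is
of the form $\pm h$, $\pm h'$, or $\pm h\pm h'$. Under $\nu\otimes\nu$ each such
$a$ has a density on $\T$ which is bounded uniformly in $N$. Together with
\eqref{B2} this shows that
\[
  \int\!\int_{E_{h,h'}}|\Delta_h\Delta_{h'}w_1|^2\rd x\rd\nu_2
  \le C\eps^d\|w_1\|_{L^2}^2\le C\eps^dQ(w).
\]
For small $\eps$ the double integral in \eqref{B1} is therefore at least
$Q(w)/2$, and \eqref{B} follows from \eqref{B2}.
\end{proof}

\begin{remark}
For $v=U/2$ we obtain $\Var[H_N]\ge cN$, so the specific heat per particle stays
bounded away from zero as $N\to\infty$, at every temperature. Indeed, let
$\eps\le1/4$ and $|h|=1$. By Parseval's identity the sum in \eqref{B} is at least
$cN\|\Delta_h^2U\|^2_{L^2(B_{1/4}-h/2)}$. By \eqref{scal} this norm has a
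positive limit, because $\Delta_h^2u(-h/2)=u(3h/2)-u(h/2)\neq0$.
\end{remark}

\begin{remark}\label{Rem:1d}
For the one-dimensional Coulomb gas the weight in \eqref{B} is optimal at every
temperature. Order the points cyclically and write $x_j=j+y_j$, after a
translation which makes $\sum_jy_j=0$. Then $H_N=\frac12|y|^2+\mathrm{const}$, so
$y$ is a Gaussian vector conditioned on a convex set, and its law is invariant
under cyclic shifts. For $\xi\in N^{-1}\Z$ with $0<|\xi|<1$, the mode
$\rho_\xi=\sum_je^{-2\pi i\xi x_j}$ thus has mean zero, and its Lipschitz
constant is at most $2\pi|\xi|\sqrt N$. The Poincar\'e inequality of Brascamp
and Lieb~\cite{BL}, applied to $\rho_\xi$ and to $|\rho_\xi|^2$, gives
$\Var[|\rho_\xi|^2]\le CN^2|\xi|^4$. For $v(x)=\frac2N\cos(2\pi\xi x)$ we have
$V=\frac2N|\rho_\xi|^2-2$, and hence $c|\xi|^4\le\Var[V]\le C|\xi|^4$.
\end{remark}

\subsection{Conclusion}
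A pair interaction with the property \eqref{pot} may suppress the fluctuations of
the number of points. At positive temperature it cannot do so for any nontrivial
statistic of order two or higher with a decaying test function.

Two questions are left open. Apart from Remarks~\ref{Rem:sine} and~\ref{Rem:1d}
we give no upper bounds, so the optimality of \eqref{B} is not proved in general.
Further, for $s<d-2$, and for $d=1$ with $-1<s\le0$, we only have the bound
\eqref{A}, whose constant depends on the range.

\section{Auxiliary results}\label{Sec:aux}

\subsection{Gibbs point processes with long-range pair interactions}\label{Sub:auxGibbs}
As in \cite{DF,FH}, we estimate the variance by means of an auxiliary random
variable with mean zero. Here this variable is built from an exchange.

\begin{proof}[Proof of Lemma~\ref{Lem:exch}]
We may assume that $V$ is square integrable. By (G2) we can fix $R'\ge R+r_0$
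with $\PP(N_{B_{R'}}=n)>0$. For $\theta\in\Theta$ and tempered
$\eta\subset\R^d\setminus B_{R'}$ let $\gamma^j=X^j(\theta)\cup\eta$ and
\[
  b_j(\theta,\eta)=|\det DX^j(\theta)|\exp\Bigl(-\beta H(X^j(\theta))
  -\beta\sum_{x\in X^j(\theta)}\phi_\eta(x)\Bigr),\qquad b=\min_jb_j .
\]
For a polynomial $p$ of degree less than $m$, the sum $p[\theta]$ of its values
on $X^j(\theta)$ does not depend on $j$. Define a measure $\Pi$ on the pairs
$(\theta,\eta)$ by
\[
  \int G\rd\Pi=\int_{\{n'=n\}}\frac{n!}{Z}\int_\Theta G(\theta,\eta)\,b(\theta,\eta)\,
  e^{-\beta p[\theta]}\rd\theta\,\rd\pi_{R'}(n',p,\eta).
\]
The quantities $Z$, $\sup_{B_R}|p|$, and $\sup_{B_R}|\phi_\eta|$ are finite, the
last one by \eqref{tail}. They are therefore bounded on a subset of $\{n'=n\}$ of
positive probability, which does not depend on the exchange. It follows that
\begin{equation}\label{Pi}
  \int F^2\rd\Pi\ge c\int_\Theta F^2\min_je^{-\beta H(X^j)}\rd\theta .
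\end{equation}

For a bounded measurable $\varphi:\Theta\to\R$ let
\[
  A^j[\varphi](\gamma)=\sum_\theta\varphi(\theta)\,\frac{b}{b_j}(\theta,\gamma\setminus B_{R'}),
\]
with $0/0=0$. The sum runs over those $\theta$, at most $n!$ in number, for which
$X^j(\theta)$ enumerates $\gamma\cap B_{R'}$. By (G1) and the substitution
$\xx=X^j(\theta)$ in \eqref{kernel},
\begin{equation}\label{balance}
  \E\bigl[G\,A^j[\varphi]\bigr]=\int\varphi(\theta)\,G(\gamma^j)\rd\Pi
\end{equation}
for every integrable random variable $G$. We have $A^j[1]\le n!$ and
$A^j[\varphi]^2\le n!\,A^j[\varphi^2]$. Therefore $\Pi$ is finite, and with
$\|\cdot\|$ denoting the norm of $L^2(\Pi)$,
\begin{equation}\label{L2}
  \int G(\gamma^j)^2\rd\Pi\le n!\,\E[G^2],\qquad
  \E\bigl[A^j[\varphi]^2\bigr]\le n!\,\|\varphi\|^2 .
\end{equation}

Put $A_z(\gamma)=\sum_j\eps_jA^j[\varphi](\gamma-z)$ and
$\bar A_z(\gamma)=\sum_jA^j[|\varphi|](\gamma-z)$. Stationarity and
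\eqref{balance} give
\begin{equation}\label{cov}
  \E[A_z]=0,\qquad \E[VA_z]=\int\varphi F\rd\Pi\quad\text{for }z\in B_{\ell-R'} .
\end{equation}
Now let $|z|\ge2R'$. The configurations $\gamma^j-z$ and $\gamma^1-z$ agree in
$B_{R'}$. They differ in at most $2n$ points, each of modulus at least $|z|-R$.
By \eqref{tail} their exterior fields on $B_R$ differ by at most
$C\psi(|z|-2R)$, and so do the logarithms of the nonzero ratios $b/b_i$. As $\psi$
is bounded, this implies
\[
  |A_z(\gamma^j)-A_z(\gamma^1)|\le C\psi(|z|-2R)\,\bar A_z(\gamma^1).
\]
Using \eqref{balance}, $\sum_j\eps_j=0$, the Cauchy--Schwarz inequality, and
\eqref{L2}, we find
\[
  |\E[A_zA_0]|=\Bigl|\int\varphi\sum_j\eps_j\bigl(A_z(\gamma^j)-A_z(\gamma^1)\bigr)\rd\Pi\Bigr|
  \le C\psi(|z|-2R)\,\|\varphi\|^2 .
\]
For $|z|<2R'$ we have $|\E[A_zA_0]|\le C\|\varphi\|^2$ by \eqref{L2}. Hence
$Y=\int_{B_{\ell-R'}}A_z\rd z$ satisfies $\E[Y^2]\le C|\Lambda|\,\|\varphi\|^2$.

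Finally, choose $\varphi=F\,1_{\{|F|\le T\}}$. By \eqref{cov} the covariance of
$V$ and $Y$ is $|B_{\ell-R'}|\,\|\varphi\|^2\ge2^{-d}|\Lambda|\,\|\varphi\|^2$.
The Cauchy--Schwarz inequality yields $\Var[V]\ge c|\Lambda|\,\|\varphi\|^2$. Let
$T\to\infty$, and use \eqref{Pi}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:comp}]
A nontrivial linear combination of the components of $M$ is a nonconstant
polynomial. So the directional derivatives of $M$ at the points outside any
finite set span $\R^{n_0}$. By induction we find distinct points
$a_1,\dots,a_{n_0}\ne0$ and directions $\mathbf e_i$ such that the vectors
$\partial_{\mathbf e_i}M(a_i)$ form a basis. By the implicit function theorem the
equation
\[
  \sum_iM(\omega_i+t_i\mathbf e_i)=M(\omega)+w
\]
has a smooth solution $t(\omega,w)$ near $(\omega,w)=(a,0)$, with
$t(\omega,0)=0$. Let $S_0(\omega,w)=(\omega_i+t_i\mathbf e_i)_i$. Choose a small
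convex neighborhood $O_0\times\{|w|<\delta\}$ of $(a,0)$. There
$\partial_\omega S_0$ is close to the identity, so that $S_0(\cdot,w)$ is
injective with determinant at least $1/2$. Moreover, the components of $S_0$ stay
in disjoint closed balls which miss the origin. For large $\tau$ the set
$O=\tau O_0$ and the map
$S(\omega,w)=\tau S_0\bigl(\omega/\tau,(\tau^{-|\alpha|}w_\alpha)_\alpha\bigr)$
have all the required properties.
\end{proof}

\subsection{Periodic Coulomb and Riesz gases}\label{Sub:auxper}
In this section $\gamma=\sum_i\delta_{x_i}$, and all constants are independent of
$N$. We begin with a standard energy estimate. By \eqref{U},
\begin{equation}\label{split}
  H_N=\sum_{i<j}U_1(x_i-x_j)+\frac12U_2(\gamma,\gamma)-\frac N2U_2(0)-\frac{N-1}{\lambda},
\end{equation}
and the first two terms are nonnegative.

\begin{lemma}\label{Lem:energy}
For $-2<s<d$ there holds $\E[U_2(\gamma,\gamma)]\le CN$. Further,
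$\limsup_{N\to\infty}\Pr(N_{B_R}\le1)$ tends to zero as $R\to\infty$.
\end{lemma}

\begin{proof}
Since $0\le\hat U_2(\xi)\le C|\xi|^{-\lambda}e^{-2\pi^2|\xi|^2}$ and
$\lambda<d+2$, the second derivatives of the even function $U_2$ are bounded.
Divide $\T$ into $N$ cells $C_i$ of volume one and bounded diameter. Put one
uniform point into each cell, independently, and label the points at random.
Relative to the uniform law on $\T^N$, this trial law has the entropy
$\log(N^N/N!)\le N$. Under it the first term of \eqref{split} has mean at most
$N/\lambda$. As $U_2$ has mean zero, the mean of $U_2(\gamma,\gamma)$ is
\[
  \sum_i\int_{C_i^2}\bigl(U_2(0)-U_2(x-y)\bigr)\rd x\rd y\le CN .
\]
The law $P_N$ minimizes the sum of $\beta\E[H_N]$ and the relative entropy, which
is nonnegative. This gives the first claim.

For $t\ge1$ the variable $Y=\sum_ig_t(x_i)$ has mean one. Restricting the integral
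for $\hat U_2$ to $[t,2t]$ shows that $\hat U_2\ge ct^{\lambda/2}\hat g_t^2$ for
$\xi\neq0$. By Parseval's identity and translation invariance,
$\Var[Y]\le Ct^{-\lambda/2}$. Fix a large $t$, so that $g_t\le1/4$ for large $N$.
If $N_{B_R}\le1$, then $Y\le1/2$, or the points outside $B_R$ contribute at least
$1/4$ to $Y$. Thus
$\Pr(N_{B_R}\le1)\le Ct^{-\lambda/2}+4\int_{\T\setminus B_R}g_t\rd x$. Let $N$,
$R$, and $t$ tend to infinity, in this order.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:limit}]
A limit point is stationary with density at most one, and it is almost surely
nonempty by Lemma~\ref{Lem:energy}. So it suffices to prove (G1), which also
shows that the limit has no multiple points. Fix $m>d-s$ and $R>0$, and condition
on $\eta=\gamma\setminus B_R$ and $n=N_{B_R}$. By \eqref{scal} the points in $B_R$
have the density \eqref{kernel}, up to an error in the energy of at most
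\[
  C_R\bigl(nL^{d-s-m}+n^2L^{-s-2}\bigr),
\]
which tends to zero. Here $p$ is the Taylor polynomial of degree less than $m$ of
$\sum_{y\in\eta}\bigl(u_*(x-y)+L^{-s}r((x-y)/L)\bigr)$ at $x=0$, without its
constant term.

We claim that $p$ is tight. Let $(n',p',\eta')$ be the triple for a radius
$R'>R$, and let $\tau$ be the oscillation of $p'$ on $B_{R'}$. Add a constant to
$p'$ so that its infimum on this ball is zero. By the equivalence of norms,
$|\nabla p'|\le C_0\tau/R'$ there, where $C_0$ depends only on $d$ and $m$.

The event $\{n'\le K,\ t_{R'}(\eta')\le K\}$ has probability at least
$1-C_{R'}/K$. On this event the energy without $p'$ is bounded from below, and it
is bounded in $L^1(B_{R'}^{n'})$ because $u$ is locally integrable. The constants
depend on $K$ and $R'$. The set $\{p'\le\tau/(4K)\}\cap B_{R'}$ has measure at
least $c$, so Jensen's inequality gives $Z\ge ce^{-\beta\tau/4}$. Hence the
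conditional probability of finding a point in $\{p'\ge\tau/2\}\cap B_{R'}$ is at
most $Ce^{-\beta\tau/4}$. This set contains one of $J_0$ fixed balls of radius
$c_0R'$, where $J_0$ and $c_0$ depend only on $d$ and $m$. Therefore
\[
  \Pr(\tau\ge T)\le C_{R'}/K+C_{K,R'}\,e^{-\beta T/4}+J_0\Pr(N_{B_{c_0R'}}=0).
\]
By Lemma~\ref{Lem:energy} this is small for all large $N$, if we choose $R'$, $K$,
and $T$ large, in this order. The nonconstant coefficients of $p-p'$ are bounded
by $C_{R'}N_{B_{R'}}$, and the claim follows.

By Skorokhod's theorem we may now assume that $(n,p,\eta)$ converges almost surely
along a subsequence. By \eqref{tail} the contribution of the points with $|y|>T$
to $\phi_\eta$ has a supremum over $B_R$ whose mean tends to zero as
$T\to\infty$, uniformly in $N$. Along a further subsequence the Boltzmann factors
thus converge, almost surely, boundedly and almost everywhere on $B_R^n$. Their
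limit is positive almost everywhere. So the conditional laws converge to
$\GG^R_{n,p,\eta}$, which proves (G1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:jump}]
(i) For real $c_1,\dots,c_N$ we have
\[
  \sum_{i\ne j}|c_ic_j|\,\kappa(e_i,e_j)\le\sum_ic_i^2\sum_{j\ne i}\kappa(e_i,e_j)\frac{q(h_j)}{q(h_i)},
\]
which settles the case $\lambda<2$. For $\lambda=2$ it remains to treat $U_2$,
where $\hat U_2(\xi)=\hat g_1(\xi)/(4\pi^2|\xi|^2)$. The measure
$\mu=\sum_ic_i\mu_{e_i}$ is the negative divergence of the vector measure
$\mathbf j=\sum_ic_ih_i\int_0^1\delta_{x_i+th_i}\rd t$. By Parseval's identity,
\[
  \sum_{i\ne j}c_ic_jU_2(\mu_{e_i},\mu_{e_j})\le U_2(\mu,\mu)
  \le\iint g_1(x-y)\rd\mathbf j(x)\cdot\mathrm d\mathbf j(y).
\]
As $|h_i|\le1$, the diagonal terms on the right add up to at most
$g_1(0)\sum_ic_i^2$. The other terms are bounded by means of the second part of
$\kappa$. This proves (i).

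(ii) We first show that, for every jump $e=(x,h)$,
\begin{equation}\label{schur}
  \int\!\int_\T\kappa(e,e')\,q(h')\rd x'\,\nu(\mathrm dh')\le Cq(h).
\end{equation}
For $\lambda=2$ this holds because $U_1$ and $g_1$ have integral one. For
$\lambda<2$ we insert the estimate
$\|\Delta_h\Delta_{h'}g_{r^2}\|_{L^1}\le C\min\{1,|h|/r\}\min\{1,|h'|/r\}$ into
\eqref{U}. Since
$\int\min\{1,|h'|/r\}\,q(h')\,\nu(\mathrm dh')\le Cr^{-\lambda/2}$, the left-hand
side of \eqref{schur} is at most
\[
  C\int_0^\infty\min\{1,|h|/r\}\,r^{\lambda/2-1}\rd r=C|h|^{\lambda/2}.
\]
Each $x_j$ is uniformly distributed on $\T$ and independent of $h_j$. So
\eqref{schur} means that, for every fixed $e$, the sum
$\sum_j\kappa(e,e_j)q(h_j)/q(h)$ has bounded expectation.

Now let $e$ and $e'$ be as in (ii). Their mutual contributions to $D_1$ and $D_2$
are bounded by a constant which depends on $\eps$. Indeed, $U_1$ is bounded
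outside $B_\eps$, and for $s>0$ the function $U_2$ is bounded, because
$|g_t-1/N|\le Ct^{-d/2}$.

\emph{The case $\lambda<2$.} Here $s>0$, so $H_N\ge-CN$ by \eqref{split}. We bound
the potential with an argument which Cohen and Hern\'andez~\cite{CH} used for the
three-dimensional Coulomb gas. Let
\[
  \phi(y)=\sum_{j\ge3}U(y-x_j),\qquad \Phi(y,y')=\phi(y)+\phi(y')+U(y-y'),\qquad
  \zeta=\frac1{N^2}\int_{\T^2}e^{-\beta\Phi}.
\]
Given $x_3,\dots,x_N$, the pair $(x_1,x_2)$ has the density
$e^{-\beta\Phi}/(N^2\zeta)$. Thus $\E[\zeta e^{\beta\Phi(x_1,x_2)}]=1$, and by
Jensen's inequality and exchangeability,
\[
  \E[\log\zeta]\le-\beta\,\E[\Phi(x_1,x_2)]=-\beta\,\frac{2(2N-3)}{N(N-1)}\,\E[H_N]\le C .
\]
As $U$ and $\phi$ have mean zero, Jensen's inequality also gives
$\zeta\ge\frac1N\int e^{-\beta\phi}\ge1$ and
\[
  \frac{\beta}{2N}\int_\T|\phi|=\frac\beta N\int_\T\phi_-
  \le\log\Bigl(\frac1N\int_\T e^{\beta\phi_-}\Bigr)\le\log(2\zeta).
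\]
By translation invariance it follows that $\E|\phi(y)|\le C$ for every $y$.
Finally,
\[
  W(e,e')=\frac{N-1}N\,\E\Bigl[\exp\bigl(-\log\zeta-\beta\Phi(x,x')
  -\beta|\partial_1H|-\beta|\partial_2H|-D_1-D_2\bigr)\Bigr],
\]
where $e_1=e$ and $e_2=e'$ are fixed, and the expectation refers to
$e_3,\dots,e_N$. Up to bounded terms, $\Phi(x,x')$, $\partial_1H$, and
$\partial_2H$ are sums or differences of values of $\phi$ at fixed points. So every
term in the exponent has bounded expectation, and Jensen's inequality yields
$W\ge c$.

\emph{The case $\lambda=2$.} Let $\phi_2=U_2*\gamma$. The formula for $\hat U_2$
shows that $\nabla\phi_2=g_{1/2}*\mathcal E$ for a stationary vector field
$\mathcal E$ with $\|\mathcal E\|_{L^2}^2=U_2(\gamma,\gamma)$. By
Lemma~\ref{Lem:energy} we have $\E|\mathcal E(y)|^2\le C$ for every $y$, and hence
$\E\sup_{B_R}|\nabla\phi_2|\le C_R$.

Let $A=x+B_R$ and $A'=x'+B_R$. By Lemma~\ref{Lem:energy} and Markov's inequality
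there are $R>1$ and $K$ such that, for large $N$, the following hold together
with probability at least $1/2$:
\begin{itemize}
\item each of $A$ and $A'$ contains at least two points;
\item $|\nabla\phi_2|\le K$ on $A\cup A'$;
\item $U_1*\gamma\le K$ at $x$, $x+h$, $x'$, and $x'+h'$;
\item $\sum_j\bigl(\kappa(e,e_j)+\kappa(e',e_j)\bigr)\le K$.
\end{itemize}
Let $\gamma_{ij}$ arise from $\gamma$ by moving $x_i$ to $x$ and $x_j$ to $x'$. In
the definition of $W$ we insert the average over two additional variables in
$A\times A'$, and regard them as the former positions of the two points. By
exchangeability this gives
\[
  W(e,e')=\frac1{|B_R|^2}\,\E\Bigl[\sum_{i\ne j}1_A(x_i)1_{A'}(x_j)\,
  e^{-\beta(H_N(\gamma_{ij})-H_N(\gamma))}\,e^{-\beta|\partial_iH|-\beta|\partial_jH|-D_i-D_j}\Bigr],
\]
where the last factor is evaluated after replacing $e_i$ and $e_j$ by $e$ and $e'$.

On the above event there are $i\neq j$ with $x_i\in A$ and $x_j\in A'$, and $D_i$
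and $D_j$ are bounded. Move $x_i$ to $y\in\{x,x+h\}$ and $x_j$ to
$y'\in\{x',x'+h'\}$, and put $\mu=\delta_y+\delta_{y'}-\delta_{x_i}-\delta_{x_j}$.
The second term of \eqref{split} changes by
$\int\phi_2\rd\mu+\frac12U_2(\mu,\mu)$. This is at most $4KR+CR^2$ in modulus,
since $U_2$ has bounded second derivatives. The first term of \eqref{split} loses
a nonnegative amount which does not depend on $(y,y')$, and it gains between $0$
and $2K+C_\eps$. Consequently $H_N(\gamma_{ij})-H_N(\gamma)$, $|\partial_iH|$, and
$|\partial_jH|$ are bounded from above, and $W(e,e')\ge c$.
\end{proof}

\end{document}
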